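\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\strongcd}{\mathsf{Strong}\text{-}\mathsf{CD}}
\newcommand{\sendercd}{\mathsf{Sender}\text{-}\mathsf{CD}}
\newcommand{\receivercd}{\mathsf{Receiver}\text{-}\mathsf{CD}}
\newcommand{\nocd}{\mathsf{No}\text{-}\mathsf{CD}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Elect}{\mathsf{Elect}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}

\title{Time-Optimal Deterministic Leader Election\\ with Subpolynomial Energy in Multi-Hop Radio Networks}
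\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time and energy of deterministic leader election in radio networks with collision detection and \emph{arbitrary, unknown topology}. The network has at most $n$ devices, unknown diameter $D$, and distinct identifiers from $\{1,\ldots,N\}$. A device pays one unit of energy whenever it transmits or listens.

Chang, Duan, and Jiang [SPAA 2021] nearly determined the deterministic time-energy trade-off for single-hop networks. For general networks, two distant points were known: the optimal time $O(D+\log N)$ with every device always awake, and polylogarithmic energy, for broadcast, with time $O(N^2 n\log n\log N)$. We prove the following, using only beeps.

\begin{description}
\item[Optimal time:] A leader can be elected deterministically in $O(D+\log N)$ time with $2^{O(\sqrt{\log n\log\log N})}\cdot\log^{O(1)}N$ energy, which is $n^{o(1)}$ for $N=\poly(n)$. The same bounds hold for broadcast and for exact breadth-first search. To our knowledge, optimal time with subpolynomial energy was not known for these problems even with randomization.
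\item[Time-energy trade-off:] For every $0<\epsilon\le 1$, leader election and broadcast can be solved deterministically in $D\cdot n^{\epsilon}\log^{O(1/\epsilon)}N$ time with $\log^{O(1/\epsilon)}N$ energy. With time $O(n^2\log n\log N)$, the energy drops to $O(\log n\log N)$. The best previous deterministic energy bound was $O(\log n\log^3N)$.
\end{description}
\end{abstract}

\section{Introduction}

A \emph{multi-hop radio network} is a connected undirected graph $G=(V,E)$ whose vertices are devices. Time is divided into synchronous slots, and all devices start together. In each slot a device transmits, listens, or stays idle. The \emph{time complexity} of an algorithm is the number of slots it takes. Its \emph{energy complexity} is the largest number of slots in which any one device is awake, that is, transmitting or listening. The network is \emph{single-hop} if $G$ is a clique.

The two measures pull in opposite directions. A signal crosses the network quickly only if each device on its route is awake when it arrives, and a device that does not know the topology does not know when that will be. Chang et al.~\cite{CDHHLP18}, who began the study of energy complexity in multi-hop networks, asked whether time and energy can be minimized together.

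\paragraph{Collision detection.}
Our algorithms work in the \emph{beeping} model~\cite{CK10}. Transmissions have no content, transmitters get no feedback, and a listener learns only whether at least one neighbor transmits. The algorithms therefore also work in the models $\receivercd$ and $\strongcd$ of~\cite{CKPWZ17,CDJ21}, where a listener can tell a collision from silence.

This ability is needed. In $\sendercd$ and $\nocd$, which lack it, deterministic leader election takes $\Omega(n)$ time already when $D=1$~\cite{JKZ02}. Deterministic broadcast in $\nocd$ takes $\Omega(n)$ energy~\cite{CDHHLP18}.

\paragraph{Deterministic leader election.}
Each device $v$ has a distinct identifier $\ID(v)\in[N]=\{1,\ldots,N\}$. The devices know $N$ and an upper bound $n\le N$ on $|V|$; one may always take $n=N$. They know nothing else about $G$, not even their own neighbors or the diameter $D$.

In \emph{leader election}, one device must become the leader and all devices must learn its identifier. In \emph{broadcast}, all devices must learn a message held by one source; the message has $O(\log N)$ bits unless we say otherwise. In \emph{breadth-first search} (BFS), each device must learn its exact distance from a given nonempty set of sources.

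Leader election needs $\Omega(D+\log N)$ time. The first term is the usual locality bound on paths, and the second holds for two adjacent devices~\cite{CDJ21}. It also needs $\Omega(\log N)$ energy in $\receivercd$, and hence with beeps~\cite{CKPWZ17}.

\paragraph{Time-energy trade-off.}
For single-hop networks, Chang, Duan, and Jiang~\cite{CDJ21} gave nearly matching upper and lower bounds on the deterministic trade-off. For multi-hop networks only the extremes have been studied. F\"orster, Seidel, and Wattenhofer~\cite{FSW14} elect a leader with beeps in $O(D\log N)$ time, and Dufoulon, Burman, and Beauquier~\cite{DBB18} reach the optimal time $O(D+\log N)$. Devices do not sleep in these algorithms, so the energy can be $\Theta(n)$. At the other extreme, the deterministic broadcast algorithm of~\cite{CDHHLP18} uses $O(\log n\log^3N)$ energy and $O(N^2n\log n\log N)$ time, whatever the diameter.

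Much better bounds are known with randomization. Broadcast can be solved in $D^{1+\epsilon}\log^{O(1/\epsilon)}n$ time with $\log^{O(1/\epsilon)}n$ energy~\cite{CDHHLP18}, and BFS with $2^{O(\sqrt{\log n\log\log n})}$ energy~\cite{CDHP20}. Dani and Hayes~\cite{DH22} solve all three problems in $D\log^{O(1)}n$ time with polylogarithmic energy. These algorithms use randomness both to resolve contention and to build the clusterings of Miller, Peng, and Xu~\cite{MPX13}. Each loses at least a polylogarithmic factor in time.

\paragraph{Summary.} \cref{tab:old} collects these bounds.

\begin{table}[ht]
\centering
\resizebox{\linewidth}{!}{
\begin{tabular}{|l|l|l|l|l|}
\multicolumn{1}{l}{\bf Model}&\multicolumn{1}{l}{\bf Problem}&\multicolumn{1}{l}{\bf Time}&\multicolumn{1}{l}{\bf Energy}&\multicolumn{1}{l}{\bf Reference}\\\hline
deterministic, beeps & election & $O(D+\log N)$ & $O(D+\log N)$ & \cite{DBB18}\\\hline
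deterministic, $\receivercd$ & broadcast & $O(N^2n\log n\log N)$ & $O(\log n\log^3N)$ & \cite{CDHHLP18}\\\hline
deterministic, $\receivercd$ & election & any & $\Omega(\log N)$ & \cite{CKPWZ17}\\\hline
randomized, $\nocd$ & broadcast & $D^{1+\epsilon}\log^{O(1/\epsilon)}n$ & $\log^{O(1/\epsilon)}n$ & \cite{CDHHLP18}\\\hline
randomized, $\nocd$ & all three & $D\log^{O(1)}n$ & $\log^{O(1)}n$ & \cite{DH22}\\\hline
\end{tabular}}
\caption{Earlier bounds for multi-hop networks}\label{tab:old}
\end{table}

\subsection{Our contribution}

Logarithms are to base two, and we assume $N\ge4$ and $|V|\ge2$. Throughout, we write
\[
L=\ceil{\log N}\qquad\text{and}\qquad \Gamma=L\cdot2^{\sqrt{\log n\,\log L}}.
\]
Thus $\Gamma^{O(1)}=n^{o(1)}$ whenever identifiers have $n^{o(1)}$ bits. \cref{tab:new} lists our results.

\paragraph{Optimal time.}
Our main result is a deterministic algorithm that elects a leader in every network in the optimal time $O(D+\log N)$ with $\Gamma^{O(1)}$ energy. We get the same bounds for broadcast and exact BFS. We know of no earlier algorithm for general networks, deterministic or randomized, that solves any of these problems in this time with $n^{o(1)}$ energy. For BFS we know of no earlier deterministic algorithm with $n^{o(1)}$ energy at any running time.

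The algorithms rest on a periodic sleep schedule through which a signal travels at almost full speed. For any $r\le N$, each device is awake for a $\Gamma^{O(1)}/r$ fraction of the time, and yet a signal started by any device $u$ at any moment reaches every device $v$ within $(1+1/L)\dist(u,v)+r$ slots (\cref{cor:alarm}).

\paragraph{Time-energy trade-off.}
If the time may exceed $D$ by a factor $n^{\epsilon}\log^{O(1/\epsilon)}N$, then $\log^{O(1/\epsilon)}N$ energy is enough. At the low-energy end, we improve the deterministic algorithm of~\cite{CDHHLP18} by a factor $\log^2N$ in energy and a factor $N^2/n$ in time, in a weaker model.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\multicolumn{1}{l}{\bf Problem}&\multicolumn{1}{l}{\bf Time}&\multicolumn{1}{l}{\bf Energy}&\multicolumn{1}{l}{\bf Reference}\\\hline
election & $O(D+\log N)$ & $\Gamma^{O(1)}$ & Theorem~\ref{thm:main}\\\hline
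BFS, broadcast & $O(D+\log N)$ & $\Gamma^{O(1)}$ & Theorem~\ref{thm:bfs}\\\hline
election, broadcast & $D\,n^{\epsilon}\log^{O(1/\epsilon)}N$ & $\log^{O(1/\epsilon)}N$ & Theorem~\ref{thm:tradeoff}\\\hline
election, broadcast & $O(n^2\log n\log N)$ & $O(\log n\log N)$ & Theorem~\ref{thm:low}\\\hline
\end{tabular}
\caption{New bounds, all deterministic and in the beeping model}\label{tab:new}
\end{table}

\paragraph{Technique.}
The main obstacle is contention. Without randomness we have no fast way for all devices to receive a message from a neighbor, let alone to count their neighbors. So we never partition the network into named clusters, and we never identify an edge. The only structure we maintain is the set of slots in which each device is awake.

This suffices for two reasons. First, a one-bit flood can be \emph{recorded}: after running it once, the devices can replay it, forwards or backwards and with no loss of speed, by waking up twice each. Second, floods that carry the same bit do not disturb each other, so many recordings can be superimposed at no cost in time. We use a schedule to run and record a few carefully chosen floods, and superimpose the recordings to get a schedule with a longer period.

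\paragraph{What remains open.}
We prove no new lower bound. In particular, we do not know whether optimal time is compatible with polylogarithmic energy in all networks. We show that it is in networks of bounded doubling dimension (\cref{cor:doubling}).

\subsection{Related Work}

\paragraph{Sleep schedules.}
Lu, Sadagopan, Krishnamachari, and Goel~\cite{LSKG05} studied periodic schedules on a known topology, with each device awake for a $1/r$ fraction of the time. Over distance $x$ they obtain delay $x+O(r)$ on trees and grids, and $O((x+r)\log n)$ on general graphs. Guha, Chau, and Basu~\cite{GCB10} give latency-optimal ``green wave'' schedules for several special topologies. \cref{cor:alarm} gives delay $(1+o(1))x+r\cdot\Gamma^{O(1)}$ on every graph, with a schedule that the devices compute themselves.

\paragraph{Sleeping without collisions.}
Suppose that an awake device can exchange separate messages with all its neighbors at unit cost. Then global problems can be solved deterministically with logarithmic energy and large messages~\cite{BM21}. With small messages, Ghaffari and Trygub~\cite{GT24} solve BFS deterministically in $D\log^{O(1)}n$ time with polylogarithmic energy. These algorithms gather information from all the neighbors of a device, which is expensive over a radio channel; see Chang and Guan~\cite{CG26} for the cost of such aggregation.

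\paragraph{Ideas taken from earlier work.}
Thinning out crowded centers with a ruling set goes back to Awerbuch, Goldberg, Luby, and Plotkin~\cite{AGLP89}. Our geometrically growing radii follow the near-additive spanners of Elkin and Peleg~\cite{EP04}, and most closely their derandomization by ruling sets due to Elkin and Matar~\cite{EM19}. Building each distance scale from the previous one, with a small loss per scale, is as in Cohen's hopsets~\cite{Coh00}. Warning devices of an approaching BFS frontier at many scales is the approach of~\cite{CDHP20,DH22,GT24}; what is new in \cref{sec:bfs} is that all scales together cost only a constant slowdown. Standard subroutines are credited where they appear.

\section{Schedules}\label{sec:tools}

This section develops the tools shared by all our algorithms. We write $\dist$ for distance in $G$. A set of devices is \emph{given} or \emph{computed} if each device knows whether it belongs to the set.

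\begin{definition}[Schedule and journey]
A \emph{schedule} $S$ of \emph{length} $T$ assigns to each device $v$ a set $S(v)\subseteq[T]$, known to $v$. Its \emph{load} is $\max_v|S(v)|$. A \emph{journey} from $u$ to $v$ is a walk $u=x_0,x_1,\ldots,x_s=v$ in $G$ together with slots $t_1<\cdots<t_s$ such that $t_i\in S(x_{i-1})\cap S(x_i)$ for all $i$. It \emph{ends by} $t$ if $t_s\le t$. The empty journey, with $s=0$, ends by $0$.
\end{definition}

Lengths are always known to all devices. The \emph{reverse} of $S$ replaces each slot $t$ by $T+1-t$, and so reverses every journey. The \emph{union} of several schedules is taken device by device, and it contains all their journeys.

\paragraph{Flooding.}
To \emph{flood $S$ from a set $X$}, we call the devices of $X$ informed at time $0$. In each slot of $S(v)$, device $v$ transmits if it is informed. Otherwise it listens, and becomes informed if it hears a beep. By induction on $t$, a device is informed by slot $t$ if and only if some journey from $X$ to it ends by $t$. The time is the length of $S$ and the energy is its load.

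\paragraph{The virtual network.}
Let $H(S)$ be the graph on $V$ in which two distinct devices are adjacent if there is a journey between them in at least one direction. Let $\dist_S$ denote distance in $H(S)$. We call $S$ \emph{spanning} if $H(S)$ contains every edge of $G$. If $S$ has length $T$ and load $\ell$, then the following hold.
\begin{itemize}
\item We have $\dist(u,v)\le T\cdot\dist_S(u,v)$, since a journey has at most $T$ edges.
\item One \emph{round} of the beeping model on $H(S)$ can be simulated in $2T$ time with $2\ell$ energy. Flood $S$ from the transmitters, and then flood the reverse of $S$ from the same set. A listener has a transmitting neighbor in $H(S)$ exactly when one of the floods informs it.
\item Let $S^h$ consist of $h$ repetitions of $S$ followed by its reverse. It has length $2hT$ and load at most $2h\ell$, and it has a journey from $u$ to $v$ whenever $\dist_S(u,v)\le h$.
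\end{itemize}
To \emph{spread from $X$ for $h$ rounds} on $H(S)$, we let informed devices transmit and all others listen in each round, starting with $X$ informed. This informs exactly the devices with $\dist_S(v,X)\le h$.

\subsection{Standard Subroutines}

The first subroutine is the binary search used in~\cite{CDHHLP18}.

\begin{lemma}[Local minimum]\label{lem:min}
Suppose that some devices hold values in $\{0,\ldots,M\}$, where $M\ge1$. In $O(M)$ time and $O(1+\log M)$ energy, each device that asks can learn the least value held in its closed neighborhood, if there is one. Devices that neither hold a value nor ask spend no energy.
\end{lemma}
\begin{proof}
Place the values, in order, at leaves of a complete binary tree of depth $\ceil{\log(M+1)}$. Give one slot to each tree node, in order of depth. A holder transmits in the slots of its leaf and of all ancestors of that leaf. A device can test whether some value in its closed neighborhood lies below a node: if it transmits in that slot the answer is yes, and otherwise it listens. It tests the root, and then descends to the least value by always testing the left child of its current node.
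\end{proof}

The second is the ruling set algorithm of~\cite{AGLP89}.

\begin{lemma}[Ruling set]\label{lem:ruling}
Given $X\subseteq V$, in $6L$ rounds on $H(S)$ we can compute $Y\subseteq X$ such that $\dist_S(y,y')>6$ for all distinct $y,y'\in Y$, and $\dist_S(x,Y)\le6L$ for all $x\in X$.
\end{lemma}
\begin{proof}
Write identifiers with $L$ bits, and start with $Y=X$. For each bit position in turn, spread for six rounds from the members of $Y$ that have a $0$ there, and remove from $Y$ the informed members that have a $1$. Two devices within distance $6$ differ in some bit, so they cannot both remain. Each of the $L$ iterations increases $\dist_S(x,Y)$ by at most $6$.
\end{proof}

The third is a superimposed code~\cite{KS64}, built from residues as in~\cite{EGH07}.

\begin{lemma}[Separating family]\label{lem:family}
For every integer $d\ge1$ there are sets $F_1,\ldots,F_m\subseteq[N]$, with $dL\le m=O((dL)^3)$, that have the following property. For every $Z\subseteq[N]$ with $|Z|\le d$ and every $x\in[N]\setminus Z$, some $F_s$ contains $x$ and is disjoint from $Z$.
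\end{lemma}
\begin{proof}
Take all residue classes modulo each of the first $dL$ primes. The number $\prod_{z\in Z}|x-z|$ is positive and less than $2^{dL}$, so one of these primes does not divide it. The class of $x$ modulo that prime avoids $Z$.
\end{proof}

From now on, $m$ denotes the size of this family for the value of $d$ in use.

\paragraph{Pipelining.}
The last subroutine is the beep wave of~\cite{GH13}, which can be run on $G$ or on $H(S)$. Suppose that the members of $X$ hold $b$-bit strings, and that each device within distance $h$ of $X$ knows this distance, its \emph{layer}. In round $3i+s$, devices of layer $s$ transmit if their $i$th bit is $1$, and devices of layer $s+1$ listen and set their $i$th bit accordingly. The neighbors of such a listener lie in layers $s$, $s+1$, and $s+2$, and of these only layer $s$ transmits in this round. So in $O(h+b)$ rounds, each device within distance $h$ learns the bitwise OR of the strings of its nearest members of $X$. Each device is active in at most $2b$ rounds.

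\subsection{Recording Floods}

\begin{lemma}[Recording]\label{lem:record}
Let $S$ have length $T$ and load at most $\ell$, where $\ell\ge1$, and let $X\subseteq V$. Let $\tau(v)$ be the time at which $v$ is informed when $S$ is flooded from $X$, if it is informed at all. In $O(T)$ time and $O(\ell+\log T)$ energy we can compute a schedule $\Rec(S,X)$ of length $T$ and load at most $2$ with the following property. For every informed $v$, it has a journey from some member of $X$ to $v$ that ends by $\tau(v)$ and visits only informed devices.
\end{lemma}
\begin{proof}
Run the flood. By \cref{lem:min}, each informed $v$ learns the least value $\pi(v)$ of $\tau$ in its closed neighborhood. Its slots are $\{\pi(v)+1,\tau(v)+1\}\cap[T]$. Uninformed devices get no slots.

We prove the property by induction on $\tau(v)$. If $\tau(v)=0$, take the empty journey. Otherwise $v$ heard a neighbor that was informed earlier, so it has a neighbor $u$ with $\tau(u)=\pi(v)<\tau(v)$. Both $u$ and $v$ have the slot $\tau(u)+1\le\tau(v)$. We use this slot to extend the journey to $u$, which ends by $\tau(u)$.
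\end{proof}

A recording from many sources connects each device to only one of them, while recording the sources one at a time is too expensive. The next lemma is the basic step of our constructions: it records every source that is not crowded, and it thins out the rest.

\begin{lemma}[Record or thin out]\label{lem:step}
Let $S$ be a spanning schedule of length $T$ and load at most $\ell$. Let $A\subseteq V$, and let $d\ge1$ be an integer. In $O(mT)$ time and $O(m(\ell+\log T))$ energy we can compute a schedule $S'$ of length $T$ and load at most $2m$, and a set $A'\subseteq A$ with $|A'|\le|A|/(d+1)$, such that every $a\in A$ satisfies at least one of the following.
\begin{enumerate}
\item[(i)] The device $a$ is \emph{recorded}: for all $v$ and $t$, if $S$ has a journey from $a$ to $v$ that ends by $t$, then so does $S'$.
\item[(ii)] $\dist_S(a,A')\le6L$.
\end{enumerate}
\end{lemma}
\begin{proof}
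We identify devices with their identifiers. For $a\in A$, let $C_a=\{x\in A:\dist_S(a,x)\le3\}$. Call $a$ \emph{crowded} if $|C_a|>d$.

First, each $a\in A$ finds out whether it is crowded. For each $s\in[m]$, spread from $A\cap F_s$ for three rounds on $H(S)$. This tells $a$ which sets $F_s$ meet $C_a$, so it can compute
\[
\widehat C_a=\{x\in[N]:\text{every $F_s$ that contains $x$ meets $C_a$}\}.
\]
Always $C_a\subseteq\widehat C_a$, and \cref{lem:family} gives equality when $|C_a|\le d$. Hence $a$ is crowded if and only if $|\widehat C_a|>d$.

Let $A'$ be the result of applying \cref{lem:ruling} to the crowded devices. Then every crowded device satisfies (ii). The sets $C_a$ for $a\in A'$ are disjoint, and each has at least $d+1$ members, so $|A'|\le|A|/(d+1)$.

Let $S'$ be the union of $\Rec(S,A\cap F_s)$ over $s\in[m]$. The bounds on load, time, and energy follow from $m\ge L$. It remains to prove (i) for a device $a$ that is not crowded. By \cref{lem:family}, there is an $s$ with $F_s\cap C_a=\{a\}$. Let $B(x)$ be the set of devices to which $x$ has a journey in $S$. The flood from $A\cap F_s$ informs the union of the sets $B(x)$ for $x\in A\cap F_s$. For each such $x\ne a$, the sets $B(a)$ and $B(x)$ are disjoint and no edge of $G$ joins them. Otherwise, as $S$ is spanning, we would have $\dist_S(a,x)\le3$.

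Now suppose that $S$ has a journey from $a$ to $v$ that ends by $t$. Then $v\in B(a)$, and $\tau(v)\le t$ in this flood. The journey to $v$ given by \cref{lem:record} is a walk through informed devices, so it lies inside $B(a)$. It starts in $A\cap F_s$, so it starts at $a$.
\end{proof}

\subsection{Election in a Virtual Network}

We use one result as a black box.

\begin{lemma}[Dufoulon, Burman, and Beauquier~\cite{DBB18}]\label{lem:dbb}
There are a constant $c_0$ and a deterministic beeping algorithm with the following property. Consider a connected network of diameter $D'$ with $s\ge2$ devices, which start together and have distinct identifiers in $[s^2]$. From round $c_0(D'+\log s)$ on, exactly one device is in the leader state. The devices need not know $s$ or $D'$.
\end{lemma}

Since we will only have a guess for the diameter, we add a verification step.

\begin{lemma}[Verified election]\label{lem:elect}
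Let $S$ be spanning and let $h\ge1$. There is a procedure $\Elect(S,h)$, taking $O(h+L)$ rounds on $H(S)$, after which all devices agree on whether it succeeded. It succeeds if $H(S)$ has diameter at most $h$. If it succeeds, then all devices know the identifier of a unique leader, and $H(S)$ has diameter at most $2h$.
\end{lemma}
\begin{proof}
Let each device simulate $N-1$ pendant neighbors of its own. Device $v$ and its pendant neighbors use the identifiers $(\ID(v)-1)N+i$ for $i\in[N]$. The enlarged network has between $N$ and $N^2$ devices, so \cref{lem:dbb} applies. Run that algorithm for $\ceil{c_0(h+2+2L)}$ rounds. Call $v$ a \emph{candidate} if it or one of its pendant neighbors is then in the leader state. If $H(S)$ has diameter at most $h$, there is exactly one candidate.

The \emph{codeword} of an identifier consists of its $L$ bits followed by their complements. The OR of two or more distinct codewords is not a codeword. Spread from the candidates for $h$ rounds to determine layers, and pipeline their codewords. In $2L$ further rounds, each device that holds a codeword transmits at its ones and listens at its zeros. A device \emph{objects} if it holds no codeword or hears a beep in these $2L$ rounds. Spread from the objecting devices for $h+1$ rounds. Finally, spread for $h$ rounds from the candidates that no objection reached. A device declares success if this last spread informs it.

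If the diameter is at most $h$, nobody objects and everybody declares success. Conversely, suppose that some device declares success, so that some candidate $x$ was reached by no objection. All devices within distance $h+1$ of $x$ then hold codewords, and adjacent ones hold the same codeword. So they all hold the codeword of $x$. A device that holds this codeword has $x$ as its only nearest candidate, and therefore lies within distance $h$ of $x$. Hence no device is at distance exactly $h+1$ from $x$. As $H(S)$ is connected, all devices are within distance $h$ of $x$, hold its codeword, and declare success.
\end{proof}

\section{Leader Election in Optimal Time}\label{sec:main}

We now prove our main result.

\begin{theorem}\label{thm:main}
There is a deterministic leader election algorithm for multi-hop networks in the beeping model with time complexity $O(D+\log N)$ and energy complexity
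\[
\Gamma^{O(1)}=2^{O(\sqrt{\log n\log\log N})}\cdot\log^{O(1)}N.
\]
The devices need not know $D$, and they all terminate in the same slot.
\end{theorem}

\begin{definition}[Fast periodic schedule]
A \emph{periodic schedule} $P$ with period $p$ assigns to each device $v$ a set $P(v)\subseteq\mathbb Z$, known to $v$, that is a union of residue classes modulo $p$. Its \emph{load} is the largest number of classes in any $P(v)$. Journeys are defined as before. We call $P$ \emph{$(\alpha,r)$-fast} if, for all devices $u,v$ and all $t\in\mathbb Z$, there is a journey from $u$ to $v$ whose slots lie in $(t,\,t+\alpha\dist(u,v)+r]$. We write $P[T]$ for the schedule of length $T$ with sets $P(v)\cap[T]$.
\end{definition}

In this section and the next we use the parameters
\[
k=\ceil{\sqrt{\log n/\log L}},\qquad d=\ceil{n^{1/k}},\qquad \lambda=121L^3,\qquad \beta=\lambda^k,\qquad r_j=\beta^{j+1}.
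\]
Each of $k$, $d$, $m$, and $\beta$ is at most $\Gamma^{O(1)}$. Let $P_0$ be the schedule of period $1$ in which all devices are always awake. It is $(1,0)$-fast.

\begin{lemma}[Fast schedules at all scales]\label{lem:fast}
There are periodic schedules $P_1,\ldots,P_L$ such that, for $0\le j\le L$, the schedule $P_j$ has period $\beta^j$, has load at most $4km$, and is $(1+j/L^2,\,r_j)$-fast. Given $P_{j-1}$, the devices can compute $P_j$ in $O(kmr_j)$ time and $O(k^2m^2\beta^2)$ energy.
\end{lemma}

In particular, every $P_j$ is $(2,r_j)$-fast. We prove \cref{lem:fast} in \cref{sec:construction}, after deriving the theorem from it. The idea is to stop at a scale $r_J$ somewhat below $D$. Then the construction fits within $O(D)$ time, and the virtual network has diameter only $\Gamma^{O(1)}$.

\begin{proof}[Proof of \cref{thm:main}]
Let $Q=km\beta^2$. We try the guesses $\widehat D=L,2L,4L,\ldots$ until a call to $\Elect$ succeeds.

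Suppose that $\widehat D<Q$. We call $\Elect(P_0[1],\widehat D)$, for which the virtual network is $G$ itself. This takes $O(\widehat D)$ time and $O(Q)$ energy, and it succeeds if $D\le\widehat D$.

Suppose that $\widehat D\ge Q$. Let $J\ge0$ be the largest integer with $Q\beta^J\le\widehat D$. We compute those of $P_1,\ldots,P_J$ that we do not have yet, in $O(kmr_J)=O(\widehat D)$ time. We then call $\Elect(S,h)$ with
\[
S=P_J[3r_J]\qquad\text{and}\qquad h=\lceil\widehat D/r_J\rceil\le Q.
\]
Since $P_J$ is $(2,r_J)$-fast, any two devices within distance $r_J$ are adjacent in $H(S)$. So $S$ is spanning, $H(S)$ has diameter at most $\ceil{D/r_J}$, and the call succeeds if $D\le\widehat D$. The call takes $O((h+L)r_J)=O(\widehat D)$ time, because $Lr_J\le Q\beta^J$. The load of $S$ is at most $12km\beta$, so the call takes $O(Qkm\beta)$ energy.

The last guess satisfies $\widehat D\le\max\{L,2D\}\le 2N$. Hence $J\le L$ throughout, and there are $O(L)$ guesses. The time bounds form a geometric series with sum $O(D+L)$. The total energy is $O(Lk^2m^2\beta^3)=\Gamma^{O(1)}$. By \cref{lem:elect}, all devices stop after the same call and know the leader.
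\end{proof}

\subsection{Construction of Fast Schedules}\label{sec:construction}

Here we prove \cref{lem:fast} by induction on $j$. Let $1\le j\le L$, and put $p=\beta^j=r_{j-1}$ and $\alpha=1+(j-1)/L^2\le2$. By induction, $P_{j-1}$ is $(\alpha,p)$-fast.

\paragraph{High-level idea.}
We give every device a recorded center at some distance at most $\rho$, whose flood covers a ball of radius more than $8L^2\rho$. The value of $\rho$ depends on the device, but it is never less than $p$. Every recording is replayed in both directions, with a new replay starting every $p$ slots. A signal follows a backward replay to the center and a forward replay out again. The detour and the waiting cost $O(\rho)$ slots, and the signal advances by $8L^2\rho$. No device needs to know which center serves it.

\begin{algorithm}[ht]
\caption{Computing $P_j$ from $P_{j-1}$, where $p=\beta^j$.}\label{alg:fast}
$A_0\leftarrow V$\;
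\For{$i=0,1,\ldots,k-1$}{
$\rho_i\leftarrow\lambda^ip$ and $T_i\leftarrow20L^2\rho_i$\;
Apply Lemma~\ref{lem:step} to $P_{j-1}[T_i]$ and $A_i$, obtaining a schedule $S_i$ and a set $A_{i+1}$\;
}
Each $v$ sets $P_j(v)\leftarrow\{t\in\mathbb Z: t\equiv\pm s\pmod p\text{ for some $i$ and some }s\in S_i(v)\}$\;
}
\end{algorithm}

\paragraph{Cost.}
The schedule $P_{j-1}[T_i]$ is spanning because $T_i\ge\alpha+p$, so \cref{lem:step} applies in Algorithm~\ref{alg:fast}. Its length is $T_i\le\lambda^kp=r_j$. This is at most $\beta^2$ periods of $P_{j-1}$, so its load is at most $4km\beta^2$. Also $\log r_j\le(L+1)\log\beta\le\beta^2$. The $k$ iterations therefore take $O(kmr_j)$ time and $O(k^2m^2\beta^2)$ energy. Each $S_i$ has load at most $2m$, so $P_j$ has load at most $4km$.

\paragraph{Every device has a center.}
We claim that for every $v$ there are an $i<k$ and a device $a\in A_i$, recorded in iteration $i$, with $\dist(v,a)\le\rho_i$. Start with $a_0=v$. Suppose that $a_i\in A_i$ has $\dist(v,a_i)\le\rho_i$ and is not recorded in iteration $i$. By \cref{lem:step}(ii), there is an $a_{i+1}\in A_{i+1}$ with $\dist(a_i,a_{i+1})\le6LT_i$. Thus
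\[
\dist(v,a_{i+1})\le\rho_i+120L^3\rho_i\le\rho_{i+1}.
\]
Since $|A_k|\le n/(d+1)^k<1$, the set $A_k$ is empty. So the sequence stops at some $i<k$, which proves the claim.

\paragraph{Replaying a journey.}
Suppose that $S_i$ has a journey from $a$ to $w$ that ends by an integer $s$, and let $t\in\mathbb Z$. Adding a suitable multiple of $p$ to its slots gives a journey of $P_j$ from $a$ to $w$ within $(t,t+p+s]$. Negating its slots and then adding a suitable multiple of $p$ gives a journey of $P_j$ from $w$ to $a$ within the same interval.

\paragraph{One jump.}
Fix a device $v$, with $i$ and $a$ as in the claim. Let $w$ be any device with $x=\dist(v,w)\le8L^2\rho_i$. Starting from time $0$, the schedule $P_{j-1}$ has a journey from $a$ to $v$ that ends by $\alpha\rho_i+p$. It also has one from $a$ to $w$ that ends by
\[
\alpha(\rho_i+x)+p\le(16L^2+3)\rho_i\le T_i.
\]
Both are journeys of $P_{j-1}[T_i]$. As $a$ is recorded, $S_i$ has journeys with the same endpoints and the same deadlines. Replay the first backwards and then the second forwards. From any starting time, this gives a journey of $P_j$ from $v$ to $w$ that takes at most
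\begin{equation}\label{eq:jump}
2p+(\alpha\rho_i+p)+(\alpha(\rho_i+x)+p)\le\alpha x+8\rho_i
\end{equation}
slots, where we used $\alpha\le2$ and $p\le\rho_i$.

\paragraph{A whole path.}
Finally, follow a shortest path between two arbitrary devices. From the current device, with its own index $i$, jump $8L^2\rho_i$ edges ahead, or to the end of the path if that is closer. By \eqref{eq:jump}, a jump of the full length $x=8L^2\rho_i$ takes at most $(\alpha+1/L^2)x$ slots. Only the last jump can be shorter, and it takes at most $\alpha x+8\rho_{k-1}\le\alpha x+r_j$ slots. Summing over the jumps shows that $P_j$ is $(\alpha+1/L^2,r_j)$-fast. This proves \cref{lem:fast}. \qed

\begin{corollary}\label{cor:alarm}
For every integer $1\le r\le N$, the devices can deterministically compute a $(1+1/L,\,r)$-fast periodic schedule in which each device is awake in at most $\Gamma^{O(1)}$ of any $r$ consecutive slots. The computation takes $r\cdot\Gamma^{O(1)}$ time and $\Gamma^{O(1)}$ energy.
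\end{corollary}
\begin{proof}
If $r<\beta$, use $P_0$. Otherwise use $P_j$ for the largest $j$ with $r_j\le r$. Then $j\le L$, and $r$ is less than $\beta^2$ times the period of $P_j$.
\end{proof}

\section{Breadth-First Search}\label{sec:bfs}

Fast schedules give only approximate distances. In this section we obtain exact ones within the same bounds.

\begin{theorem}\label{thm:bfs}
In the beeping model, BFS from any nonempty set of sources can be solved deterministically in $O(D+\log N)$ time with $\Gamma^{O(1)}$ energy. A message of known length $b$ can be broadcast in $O(D+\log N+b)$ time with $\Gamma^{O(1)}+O(b)$ energy.
\end{theorem}

The second statement follows from the first by pipelining the message along the BFS layers in $G$. The rest of the section proves the first. Let $\delta(v)$ be the distance of $v$ from the sources.

We begin by running the algorithm of \cref{thm:main}. Let $\widehat D$ be the successful guess. If $\widehat D<Q$, then $D\le2\widehat D<2Q$ by \cref{lem:elect}, and an ordinary BFS of $2\widehat D$ slots with all devices awake suffices. Otherwise we have $P_0,\ldots,P_J$, and \cref{lem:elect} and the choice of $J$ give
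\begin{equation}\label{eq:guess}
D\le6hr_J\le12\widehat D,\qquad r_{J+1}\le\widehat D<Qr_J,\qquad \widehat D=O(D+L).
\end{equation}

\paragraph{High-level idea.}
An exact wave advances one layer per step. For each $j$, a set $R_j$ of warned devices extends $\Theta(r_j)$ layers ahead of it. Process $j$ pushes $R_{j+1}$ forward by flooding $P_j$ from $R_j$. Giving each process its own slots would slow the wave down by a factor of about $J$. To avoid this, a device leaves process $j$ once it joins $R_{j-1}$. Processes whose indices differ by four or more then occupy separate parts of the network, and they can share slots.

\paragraph{Invariant.}
The algorithm has steps $x=0,1,\ldots,12\widehat D$. Let $R_j(x)$ denote the set $R_j$ at the start of step $x$; these sets only grow. We maintain
\begin{equation}\label{eq:inv}
\{v:\delta(v)\le x+5r_j\}\subseteq R_j(x)\subseteq\{v:\delta(v)\le x+21r_j\}\qquad(0\le j\le J+1).
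\end{equation}
For $j=0$ the left inclusion is an equality, and the members of $R_0$ know their distance. We also put $R_{-1}(x)=\{v:\delta(v)\le x\}$ and $R_{J+2}(x)=V$. Each device knows which of these sets it belongs to.

\paragraph{Algorithm.}
We compute $R_0(0)$ by an ordinary BFS of $5r_0$ slots. For $0\le j\le J$, we let $R_{j+1}(0)$ be the set informed by flooding $P_j[13r_{j+1}]$ from the sources.

Each step has $85$ slots: one for the exact wave, and $21$ for each of four \emph{channels}. In the first slot of step $x$, the devices with $\delta(v)=x+5r_0$ transmit and the devices of $R_1(x)\setminus R_0(x)$ listen. Those that hear a beep learn their distance and join $R_0$.

For $0\le j\le J$, \emph{process $j$} uses channel $j\bmod4$. Its \emph{participants} in step $x$ are the devices of $R_{j+2}(x)\setminus R_{j-1}(x)$. The process runs in consecutive \emph{epochs} of $r_{j+1}$ steps. In the epoch that starts at step $x_0$, it floods $P_j[21r_{j+1}]$ from $R_j(x_0)$ in the slots of its channel, except that a device acts for this flood only while it is a participant. At the end of the epoch all informed devices, including those of $R_j(x_0)$, join $R_{j+1}$.

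\paragraph{Processes do not interfere.}
Suppose that \eqref{eq:inv} holds at step $x$, and let $j+4\le j'\le J$. A participant of process $j$ has $\delta\le x+21r_{j+2}$. A participant of process $j'$ has
\[
\delta>x+5r_{j'-1}\ge x+5r_{j+3}\ge x+21r_{j+2}+1.
\]
Their distances differ by at least two, so they are distinct and not adjacent. Hence in step $x$ each process runs as if it had its channel to itself.

\paragraph{The invariant is preserved.}
We use induction on the step. The claim for $R_0$ is preserved because $R_1(x)$ contains layer $x+5r_0+1$. The initial flood for $R_{j+1}$ informs all devices with $\delta\le6r_{j+1}$ and none with $\delta>13r_{j+1}$. So \eqref{eq:inv} holds for $R_{j+1}$ during the first epoch of process $j$.

Now consider an epoch of process $j$ that starts at step $x_0$, and assume that \eqref{eq:inv} holds for all indices during this epoch. We show that it holds for $R_{j+1}$ during the next epoch. Every informed device has
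\[
\delta\le x_0+21r_j+21r_{j+1}\le(x_0+r_{j+1})+21r_{j+1},
\]
which gives the right inclusion.

For the left inclusion, cut the $21r_{j+1}$ slots of the flood into $7\beta$ blocks of $3r_j$ slots. Put $z_s=x_0+(5+s)r_j$. We claim that after $s$ blocks, all devices with $\delta\le z_s$ are informed. For $s=0$ this is \eqref{eq:inv} for $R_j(x_0)$.

Suppose that the claim holds for some $s<7\beta$, and let $z_s<\delta(v)\le z_{s+1}$. On a shortest path from the sources to $v$ there is a device $u$ with $\delta(u)=z_s$. It is informed, and $\dist(u,v)\le r_j$. As $P_j$ is $(2,r_j)$-fast, the next block contains a journey from $u$ to $v$. This journey has at most $3r_j$ edges, so each device $w$ on it has $|\delta(w)-z_s|\le3r_j$. Each step $x$ that meets the block has $x_0\le x<x_0+(s+1)r_j$. Therefore
\[
x+r_j<x_0+(s+2)r_j\le\delta(w)\le x_0+(s+8)r_j\le x+5r_{j+2}.
\]
Since $\beta\ge21$, these bounds and \eqref{eq:inv} give $w\in R_{j+2}(x)\setminus R_{j-1}(x)$. So all devices on the journey participate throughout the block, and $v$ becomes informed. This proves the claim.

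At the end of the epoch, $R_{j+1}$ thus contains all devices with $\delta\le x_0+7r_{j+1}$. This gives the left inclusion for all $x<x_0+2r_{j+1}$, as required.

\paragraph{Analysis.}
By \eqref{eq:guess}, every device has joined $R_0$ by the last step, and the time is $O(r_{J+1}+\widehat D)=O(D+L)$.

Each initial flood takes $O(km\beta^2)$ energy. By \eqref{eq:inv}, a device listens for the exact wave in $O(r_1)=O(\beta^2)$ steps. For $j<J$, device $v$ participates in process $j$ only while $\delta(v)-21r_{j+2}\le x<\delta(v)$. This covers $O(\beta^3)$ periods of $P_j$. It participates in process $J$ for at most $D\le12Qr_J$ steps, which covers $O(Q\beta)$ periods of $P_J$. Each period costs at most $4km$, and $J\le L$. So the energy is $\Gamma^{O(1)}$, and \cref{thm:bfs} follows. \qed

\medskip

A graph has \emph{doubling dimension} at most $\kappa$ if, for every real $r>0$, each ball of radius $2r$ can be covered by $2^\kappa$ balls of radius $r$. Such graphs can have arbitrarily large degrees.

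\begin{corollary}\label{cor:doubling}
If the devices know an integer $\kappa\ge1$ that bounds the doubling dimension of $G$, then Theorems~\ref{thm:main} and~\ref{thm:bfs} hold with $\log^{O(\kappa)}N$ in place of $\Gamma^{O(1)}$.
\end{corollary}
\begin{proof}
The energy is polynomial in $L$, $k$, $m$, and $\beta$, and the choice of $k$ and $d$ was otherwise used only to show that $A_k$ is empty. Take $k=2$ and $d=(4\lambda^2)^\kappa$ instead. In Algorithm~\ref{alg:fast}, the members of $A_1$ are pairwise nonadjacent in $H(P_{j-1}[T_0])$, so they are more than $p$ apart in $G$. In iteration $1$, each set $C_a$ from the proof of \cref{lem:step} lies in a ball of radius $3T_1\le\lambda^2p$. This ball is covered by at most $d$ balls of radius $p/2$, each containing at most one member of $A_1$. So no device is crowded, and $A_2$ is empty.
\end{proof}

\section{Time-Energy Trade-Off}\label{sec:tradeoff}

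In this section we spend more time in order to bring the energy down to a polylogarithm.

\begin{theorem}\label{thm:tradeoff}
For every $0<\epsilon\le1$, leader election and broadcast can be solved deterministically in the beeping model in $D\cdot n^\epsilon\log^{O(1/\epsilon)}N$ time with $\log^{O(1/\epsilon)}N$ energy.
\end{theorem}

We now use the parameters
\[
c=\ceil{3/\epsilon},\qquad \mu=28L,\qquad d=\mu^c,\qquad k=\lfloor2\log_dn\rfloor+1,\qquad T_{j,i}=(8d)^j\mu^i.
\]
Thus $k=O(L)$, and $d$ and $m$ are $L^{O(1/\epsilon)}$.

Algorithm~\ref{alg:fast} runs floods that last for about $\beta^2$ periods, which we can no longer afford. We instead keep the centers from one scale to the next, and give them \emph{ranks}. A center of higher rank gets a longer schedule, but its schedule has no larger load.

\begin{definition}[Cover]
A \emph{level-$j$ cover} consists of sets $A_{j,i}\subseteq V$ and schedules $S_{j,i}$, one for each rank $0\le i<k$, such that the following hold.
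\begin{enumerate}
\item[(a)] $S_{j,i}$ has length $T_{j,i}$ and load at most $2m$.
\item[(b)] $|A_{j,i}|\le n(j/d)^i$, where $0^0=1$.
\item[(c)] If $\dist(u,v)\le d^j$, then for some rank $i$ and some $a\in A_{j,i}$, the schedule $S_{j,i}$ has journeys from $a$ to both $u$ and $v$.
\end{enumerate}
\end{definition}

For level $0$, take $A_{0,0}=V$ and $S_{0,0}=P_0[1]$, and let all other sets and schedules be empty. Given a level-$j$ cover, let $U_{j,i}$ be the union of $P_0[1],S_{j,0},\ldots,S_{j,i}$. It is spanning, and it has length $T_{j,i}$ and load at most $2km+1$.

\begin{lemma}[Next cover]\label{lem:cover}
Let $j<L$. Given a level-$j$ cover, the devices can compute a level-$(j+1)$ cover in $O(mT_{j+1,k-1})$ time with $L^{O(1/\epsilon)}$ energy.
\end{lemma}

We prove \cref{lem:cover} in \cref{sec:cover}.

\begin{proof}[Proof of \cref{thm:tradeoff}]
For $j=0,1,\ldots$, compute a level-$j$ cover and call $\Elect(U_{j,k-1},2d)$, until a call succeeds. By (c), the virtual network has diameter at most $2\lceil D/d^j\rceil$, so the call succeeds once $d^{j+1}\ge D$. The last level $j$ therefore has $d^j\le D$, and in particular $j\le\log_dn\le L$. After the successful call, the virtual network has diameter at most $4d$. A source can then broadcast by spreading each bit for $4d$ rounds, which takes $O(dL)=O(m)$ rounds in all.

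The energy is $L^{O(1/\epsilon)}$. The time bounds of the levels form a geometric series, with sum $O(mT_{j,k-1})$. Since $8\le\mu$ and $\mu^{\log_dn}=n^{1/c}$, we have
\[
T_{j,k-1}=d^j\cdot8^j\cdot\mu^{k-1}\le D\cdot n^{1/c}\cdot n^{2/c}\le D\cdot n^\epsilon.\qedhere
\]
\end{proof}

\subsection{Construction of Covers}\label{sec:cover}

\paragraph{Algorithm.}
Let $Y_0=\emptyset$, and let $Z_0$ be the empty schedule of length $T_{j+1,0}/2$. For $i=0,1,\ldots,k-1$, do the following.
\begin{enumerate}
\item Let $A_{j+1,i}=A_{j,i}\cup Y_i$, and let $W_i$ be the schedule $Z_i$ followed by $(U_{j,i})^{2d}$.
\item Apply \cref{lem:step} to the spanning schedule $W_i$ and the set $A_{j+1,i}$. Call the resulting schedule $S_{j+1,i}$ and the resulting set $Y_{i+1}$.
\item If $i<k-1$, compute $Z_{i+1}=\Rec((W_i)^{7L},Y_{i+1})$.
\end{enumerate}

\paragraph{Lengths and cost.}
The schedule $(U_{j,i})^{2d}$ has length $4dT_{j,i}=T_{j+1,i}/2$. If $Z_i$ has this length too, then $W_i$ has length $T_{j+1,i}$, and $Z_{i+1}$ has length $14LT_{j+1,i}=T_{j+1,i+1}/2$. By induction, (a) holds.

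Each $Z_i$ has load at most $2$, so each $W_i$ has load $O(dkm)$. This is why we record in the third step: without it, the load would grow by a factor $14L$ per rank. All lengths have logarithm $O(L\log d)$. The time and energy bounds of \cref{lem:cover} now follow from Lemmas~\ref{lem:record} and~\ref{lem:step}, since $m\ge L$ and $T_{j+1,i}$ grows geometrically with $i$.

\paragraph{Sizes.}
Property (b) is clear for $i=0$. For $i\ge1$, induction on $i$ gives
\[
|A_{j+1,i}|\le|A_{j,i}|+\frac{|A_{j+1,i-1}|}{d}\le n\cdot\frac{j^i+(j+1)^{i-1}}{d^i}\le n\left(\frac{j+1}{d}\right)^i.
\]
As $j+1\le L\le\sqrt d$, we also get $|Y_k|\le n(j+1)^{k-1}/d^k\le nd^{-k/2}<1$. So $Y_k$ is empty.

\paragraph{Covering property.}
Let $\dist(u,v)\le d^{j+1}$. Choose devices $u=w_0,w_1,\ldots,w_d=v$, not necessarily distinct, with $\dist(w_{s-1},w_s)\le d^j$ for all $s$. Property (c) at level $j$ gives a rank and a center for each consecutive pair. Let $i_0$ be the largest of these ranks, and let $a_0\in A_{j,i_0}$ be a center that attains it. For every $i\ge i_0$, the graph $H(U_{j,i})$ has a walk of length at most $2d$ from $u$ through $a_0$ to $v$. Hence $(U_{j,i})^{2d}$ has journeys from $a_0$ to $u$, from $a_0$ to $v$, and from $u$ to $v$.

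Call a rank $i\ge i_0$ \emph{good} if $W_i$ has journeys from one device $a\in A_{j+1,i}$ to both $u$ and $v$. The rank $i_0$ is good. Let $i$ be the largest good rank, with its device $a$. We claim that $a$ is recorded in iteration $i$, which gives (c).

Suppose that it is not. Then \cref{lem:step}(ii) gives $\dist_{W_i}(u,Y_{i+1})\le6L+1\le7L$. In particular $Y_{i+1}$ is not empty, so $i+1<k$. The flood of $(W_i)^{7L}$ from $Y_{i+1}$ informs $u$. By \cref{lem:record}, $Z_{i+1}$ has a journey from some $y\in Y_{i+1}$ to $u$. The second half of $W_{i+1}$ extends this journey from $u$ to $v$. Since $y\in A_{j+1,i+1}$, the rank $i+1$ is good, a contradiction. This proves \cref{lem:cover}. \qed

\subsection{The Low-Energy End}

If the time need not depend on $D$, then ruling sets and a single recorded flood per phase are enough.

\begin{theorem}\label{thm:low}
Leader election and broadcast can be solved deterministically in the beeping model in $O(n^2\log n\log N)$ time with $O(\log n\log N)$ energy.
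\end{theorem}
\begin{proof}
As in~\cite{CDHHLP18}, we maintain a labeling $f:V\to\{0,\ldots,n-1\}$ in which every $v$ with $f(v)>0$ has a neighbor labeled $f(v)-1$, and we shrink the set $A=f^{-1}(0)$ of \emph{roots} by ruling sets. Initially all labels are $0$. A labeling defines a schedule of length $n+1$ by
\[
S(v)=\bigl(\{f(v),f(v)+1\}\cap[n]\bigr)\cup\{n+1\}.
\]
This schedule is spanning and has load at most $3$. Every device is the end of a journey from some root, along which the labels increase.

In each phase, apply \cref{lem:ruling} to $A$ in $H(S)$, and let $A'$ be the result. It is nonempty. We claim that $|A'|\le|A|/2$ if $|A|\ge2$. Assign each device to a root that has a journey to it, and each root to itself. As $G$ is connected, some edge leaves the set of devices assigned to a root $a$. So another root $a'$ has $\dist_S(a,a')\le3$. The balls of radius $3$ in $H(S)$ around the members of $A'$ are disjoint and contain at least two roots each, which proves the claim.

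Next we compute a labeling $f'$ whose set of roots is $A'$. Every $v$ has $\dist_S(v,A')\le6L+1$, so flooding $S^{7L}$ from $A'$ informs all devices. This flood has length $T=O(nL)$ and load $O(L)$. Compute $\tau$ and $\pi$ for it as in \cref{lem:record}, and set $f'=0$ on $A'$. For $t=0,1,\ldots,T-1$ in turn, apply \cref{lem:min} as follows. The devices with $\tau(u)=t$ hold the values $f'(u)$. Each $v\notin A'$ with $\pi(v)=t$ asks, and sets $f'(v)$ to the answer plus one.

Every $v\notin A'$ has $\pi(v)<\tau(v)$ and has a neighbor $u$ with $\tau(u)=\pi(v)$. So $v$ gets its label from a neighbor, and it does so before it has to supply that label itself. Labels stay below $n$, since a chain of decreasing labels consists of distinct devices. Each device takes part in at most two of the $T$ applications of \cref{lem:min}.

A phase thus takes $O(n^2L)$ time and $O(L)$ energy. After $\ceil{\log n}$ phases exactly one root remains, and it is the leader. The graph $H(S)$ then has diameter at most $2$. So any device can broadcast $O(L)$ bits, such as the leader's identifier, in $O(nL)$ time with $O(L)$ energy.
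\end{proof}

\end{document}
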